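\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$\end{trivlist}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{\mathbf{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}

\begin{document}
\title{The hyperholomorphic line bundle and complete metrics on symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Haydys showed in \cite{Hay} that a circle action which rotates two of the K\"ahler forms of a hyperk\"ahler manifold determines a hyperholomorphic line bundle. Hitchin \cite{H1},\cite{H2} described this bundle on the twistor space, and worked it out for the standard metrics on resolved Kleinian singularities, linear quotients and cotangent bundles of flag manifolds. Here we go in the opposite direction, and use the bundle to find the twistor space of an unknown metric.

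The manifolds just mentioned are conical symplectic resolutions, and they often carry more than one complete metric in a K\"ahler class. Besides the metrics of Euclidean volume growth there are Taub--NUT deformations and their nonabelian versions \cite{Biel},\cite{Hat}, which collapse at infinity. In four dimensions the ALE and ALF metrics have been classified \cite{Kron},\cite{Mine},\cite{CC}. The classification results known to us in higher dimensions assume a triholomorphic abelian symmetry of maximal rank \cite{Biel}, or else concern metrics asymptotic to a hyperk\"ahler cone whose twistor space is algebraic \cite{Kot} (see also \cite{BF}).

We assume only that the orbits of the circle do not shrink to zero at infinity, and that the metric has an asymptotic cone. This cone may have any dimension and any singularities. We need no rate of convergence, curvature bound, fibration or triholomorphic symmetry. Theorem \ref{main} says that {\it the twistor space is then an algebraic one, twisted by the flow of a single complete Hamiltonian of degree at most two}. The Hamiltonian is the leading term in the logarithm of the transition function of the hyperholomorphic bundle. Thus the twist which produces the ALF spaces \cite{CH} is the only transcendental phenomenon that can occur. On the cotangent bundle of a flag manifold the algebraic twistor space is that of Burns \cite{Burns}, and we obtain a formula: the K\"ahler metric on the zero section comes from a homogeneous one by running a quadratic Hamiltonian system in imaginary time (Theorem \ref{flag}).

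Three questions are left open. We do not know whether the two hypotheses at infinity can be removed, we do not determine which complete Hamiltonians occur, and outside the flag case we do not show that the untwisted twistor space itself comes from a complete metric.

\section{The differential geometric viewpoint}
\subsection{The circle action}
Let $M$ be a complete hyperk\"ahler manifold of dimension $4n$, with complex structures $I,J,K$, K\"ahler forms $\omega_1,\omega_2,\omega_3$ and $\Omega=\omega_2+i\omega_3$. We suppose throughout that $(M,I,\Omega)$ is a {\it conical symplectic resolution of weight one}. This means that $M$ is a smooth variety with a $\C^*$-action, that $\Omega$ is algebraic of weight one, that the ring of regular functions is $\cR=\bigoplus_{d\ge 0}\cR_d$ with $\cR_0=\C$, and that $M\rightarrow \mathop{\rm Spec}\cR$ is projective and birational. The unit circle is to act isometrically, with vector field $X$. The compact fibre over the vertex is the {\it core} $\Lambda$. The singularities of $\mathop{\rm Spec}\cR$ are rational \cite{Beau}, and so $b_1(M)=0$.

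Let $\mu$ be the moment map with $\nabla\mu=-IX$ and minimum zero (the sign is opposite to that of \cite{H2}). With $d^c=i(\bar\partial-\partial)$, Haydys's theorem says that
$$F=\omega_1-dd^c\mu$$
is hyperholomorphic, that is, of type $(1,1)$ for all the complex structures. We work with this form directly and need no integrality. The Hessian $A$ of $\mu$ satisfies
\begin{equation}\label{hess}
\nabla X=IA,\qquad AI=IA,\qquad AJ=J(1-A),
\end{equation}
the last equation being equivalent to Haydys's theorem. In particular $\Delta\mu=2n$.

Choose a fixed point $o$ of the action. Let $B_R$ be the ball of radius $R\ge 1$ about $o$ and put $r=1+{\rm dist}(o,\cdot)$. Our hypotheses, in force from now on, are:
\begin{itemize}
\item[(A)] outside a compact set, $|X|$ is bounded below by a positive constant;
\item[(B)] as $R\rightarrow\infty$, $(M,R^{-2}g,o,{\rm vol}/{\rm vol}\,B_R)$ converges in the pointed measured Gromov--Hausdorff sense to a metric cone with a conical measure.
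\end{itemize}
Condition (A) implies that $\mu$ is proper. It holds whenever $M$ has bounded curvature and positive injectivity radius, since a short orbit then has a centre of mass, which is a fixed point. Thus both conditions hold for circle-invariant ALE and ALF metrics. For collapsed asymptotic cones in higher dimensions see \cite{Min},\cite{Roc}.

We write $a\lesssim b$ for $a\le Cb$. Our first estimate is of the type introduced by Modica \cite{Mod}. The constant $2$ in it is the reason why the Hamiltonian will have degree two.

\begin{lem}\label{grad} $|X|^2\le 2(\mu+1)$. In particular $\mu\lesssim r^2$.
\end{lem}
\begin{prf} The function $\mu+n(L^2-t^2)$ is positive and harmonic on $M\times(-L,L)$. The Cheng--Yau gradient estimate at $(p,0)$, with $L^2=\mu(p)+1$, gives $|X|^2\lesssim \mu+1$. Hence for $\epsilon>0$ the ratio $|X|^2/(\mu+1)^{1+\epsilon}$ attains its maximum $a$ at some point. Put $\psi(\mu)=a(\mu+1)^{1+\epsilon}$, so that $|X|^2-\psi(\mu)$ has maximum zero there.

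At this point $A\nabla\mu=b\nabla\mu$ where $b=\psi'/2\ge a/2$. By (\ref{hess}), $A$ has eigenvalues $b,b,1-b,1-b$ on the quaternionic line through $X$. Take the trace of the Hessian of $|X|^2-\psi(\mu)$ over this line only. The curvature term is a multiple of the sum of the sectional curvatures of $X\wedge IX$, $X\wedge JX$ and $X\wedge KX$, which is zero on a hyperk\"ahler manifold. What remains is
$$4b^2+4(1-b)^2\le 2\psi'+\psi''\psi\le 4b+4\epsilon b^2 .$$
So $(2b-1)(b-1)\le\epsilon b^2$, which gives $b\le 1/(1-\epsilon)$. Now let $\epsilon\rightarrow 0$.
\end{prf}

\subsection{Harmonic functions}
Since $M$ is Ricci-flat we have volume doubling, cut-off functions on $B_R$ with $|\nabla\chi|\lesssim R^{-1}$ and $|\Delta\chi|\lesssim R^{-2}$, and the mean value inequalities for non-negative subharmonic and superharmonic functions (see for example \cite{Li}). Write $\av_R f$ for the average of $f$ over $B_R$ and put $\Vert f\Vert_R^2=\av_R|f|^2$.

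Say that $f$ is {\it controlled by} $w$ if $w\ge 0$ and $|\Delta f|\le\Delta w$. Then $w\pm f$ are subharmonic, so the Caccioppoli and mean value inequalities give
\begin{equation}\label{control}
\Vert\nabla f\Vert_R\lesssim \frac1R\sup_{B_{2R}}(|f|+w),\qquad \sup_{B_R}|f|\lesssim \av_{2R}|f|+\sup_{B_{2R}}w .
\end{equation}
Also, on a bounded domain $f$ differs by at most $\sup w$ from the harmonic function with the same boundary values.

Let $Df$ be the orthogonal projection of the Hessian of $f$ onto the symmetric forms invariant under $I,J$ and $K$. It is determined by $dd^cf$ in any one of the complex structures, and $Df=0$ if and only if $dd^cf$ is hyperholomorphic. The next lemma is the only place where (B) is used. Its second part follows the approach of \cite{MSY} to the Poincar\'e--Lelong equation.

\begin{lem}\label{harm} If $f$ is controlled by $w\lesssim r$, there is a harmonic function $h$ with $f-h=O(r^{4/3})$. If moreover $f=O(r^2)$ and $|Df|\lesssim\Delta w$, then $Dh=0$.
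\end{lem}
\begin{prf} The harmonic functions of growth $O(r^\gamma)$ form a finite-dimensional space $V_\gamma$ \cite{CM}. On the asymptotic cone, harmonic functions have expansions in homogeneous ones whose degrees form a discrete set, and locally uniform limits of harmonic functions on the rescaled manifolds are harmonic (see \cite{Xu}). Choose $1<\gamma'<\gamma<4/3$ so that $V_{\gamma'}=V_\gamma$ and $\gamma$ is not one of these degrees.

For $R$ a power of $2$, solve the Dirichlet problem to get $h_R$ harmonic on $B_R$ with $|f-h_R|\lesssim R$. The gradient of $h_{2R}-h_R$ on $B_1$ is bounded, so on $B_1$ the function $f-h_R$ is a constant of size $O(R)$ plus $O(\log R)$. Let $q_R$ be its projection to $V_\gamma$ in $L^2(B_1)$ and put $g_R=f-h_R-q_R$. Then $|g_R|\lesssim R^{\gamma'}\log R$ on $B_R$.

We claim that $e_R=\sup_{B_R}|g_R|/r^\gamma$ is bounded. Suppose that $e_R\rightarrow\infty$ along a sequence, the supremum being attained where $r=\rho_R$. The bound on $g_R$ gives $\rho_R/R\rightarrow 0$. If $\rho_R$ is bounded, a subsequence of $g_R/e_R$ converges to a non-zero element of $V_\gamma$ which is orthogonal to $V_\gamma$. If $\rho_R\rightarrow\infty$, rescale the metric by $\rho_R^{-2}$. On each fixed ball $g_R/(e_R\rho_R^\gamma)$ is then within $O(\rho_R^{1-\gamma})$ of a harmonic function. So a subsequence converges to a non-zero harmonic function on the cone, bounded everywhere by the $\gamma$th power of the distance to the vertex. Each of its homogeneous components would have degree $\gamma$. Both cases are impossible, so $e_R$ is bounded and a subsequence of $h_R+q_R$ converges to the required $h$.

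For the second part write $TM\otimes\C=E\otimes\C^2$. The bundle in which $Dh$ lies is $\Lambda^2E$, and the curvature, a section of $S^4E$, contributes nothing to its Weitzenb\"ock formula \cite{SW}. Since the Hessian commutes with the Lichnerowicz Laplacian we get $\nabla^*\nabla Dh=0$. Now $h=O(r^2)$, so Bochner's formula shows that $\Vert Dh\Vert_R$ is bounded. Therefore the subharmonic function $|Dh|$ is bounded, and $\Vert\nabla Dh\Vert_R\lesssim R^{-1}$. We also have $\av_R\Delta w\lesssim R^{-1}$ and, by (\ref{control}), $\Vert\nabla(f-h)\Vert_R\lesssim R^{1/3}$. Pair $Dh=Df-D(f-h)$ with $\chi Dh$ and integrate the last term by parts. This gives $\Vert Dh\Vert_R^2\lesssim R^{-2/3}$, so $Dh=0$ by the mean value inequality.
\end{prf}

On twistor lines we shall need a form of Hadamard's factorization theorem.

\begin{lem}\label{had} Let $f$ be a real function on $\{t\in\C:|t|\ge 1\}$, controlled by $w\le W(|t|)$ with $W$ increasing. For $\rho\ge 2$ let $f_\rho$ be the harmonic function on $1\le|t|\le\rho$ with the boundary values of $f$, and let $\re\sum_{j\ge 1}\alpha_j(\rho)t^j$ be the part of its Laurent series with positive exponents. Then
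\begin{equation}\label{coeff}
|\alpha_j(2\rho)-\alpha_j(\rho)|\lesssim W(2\rho)\rho^{-j}.
\end{equation}
If moreover $W(2\rho)\le\frac32W(\rho)$, $f=o(|t|^2)$, and $|f|\le W(2)$ for $|t|\le 2$, then
$$f=\re(at)+O(W(|t|)+W(2)\log|t|),\qquad |a|\lesssim W(2).$$
All the constants are absolute.
\end{lem}
\begin{prf} The function $f_{2\rho}-f_\rho$ vanishes on $|t|=1$ and is bounded by $W(2\rho)$ on $|t|=\rho$. This gives (\ref{coeff}). Under the further hypotheses, summing (\ref{coeff}) shows that $\alpha_1(\rho)$ has a limit $a=O(W(2))$, that $\alpha_1(\rho)-a=O(W(\rho)\rho^{-1})$, and that $\alpha_j(\rho)=O(W(\rho)\rho^{-j})$ for $j\ge 2$. Taking $\rho=2|t|$, we obtain the assertion for $f$ minus its average $\bar f$ over circles. Finally $\bar w\pm\bar f$ are convex in $\log|t|$ and bounded by $2W(2)$ for $|t|\le 2$. Hence $|\bar f|\le\bar w+CW(2)(1+\log|t|)$.
\end{prf}

\section{The twistor viewpoint}
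\subsection{The real structure}
The twistor space is $Z=M\times\CP^1$. Its fibre over $\zeta$ has complex structure $I_\zeta$ and holomorphic symplectic form
$$\Omega_\zeta=\Omega+2i\zeta\omega_1+\zeta^2\bar\Omega ,$$
and its real structure is $\sigma(p,\zeta)=(p,-1/\bar\zeta)$. Let $Z_0$ and $Z^*$ be the open sets where $\zeta\ne\infty$ and $\zeta\ne 0,\infty$. By $\nabla$ we always mean the gradient along $M$, and by $\partial_\zeta$ the derivative along the twistor lines $\{p\}\times\CP^1$.

The circle acts holomorphically on $Z$, rotating $\zeta$. By Lemma \ref{grad} the action extends to $\C^*$, the subgroup $\R^+$ being generated by
$$\cV=-I_\zeta X+|\zeta|\frac{\partial}{\partial|\zeta|},\qquad\hbox{so that}\qquad \cV\mu=\kappa|X|^2,\quad \kappa=\frac{1-|\zeta|^2}{1+|\zeta|^2}.$$
The form $\Omega_\zeta$ has weight one, so the action multiplies the volume forms of the fibres by constants. In time $t$ the function $\mu+1$ grows at most by a factor $e^{2|t|}$. Hence
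\begin{equation}\label{distort}
r(\lambda\cdot z)\lesssim\max(|\lambda|,|\lambda|^{-1})\,r(z),\qquad r(e^{-t}\cdot z)\lesssim(1+t)\,r(z),
\end{equation}
where the second inequality is for $|\zeta|\le 1$ and $t\ge 0$, when $\mu$ decreases.

Let $Q$ be the fibre over $\zeta=1$. The action identifies $Z^*$ with $Q\times\C^*$, and we regard functions on $Q$ as invariant functions on $Z^*$. In these coordinates $\sigma(y,\zeta)=(\tau y,-1/\bar\zeta)$, where $\tau$ is the action of $-1$ on $M$. It is an antiholomorphic involution of $Q$ with $\tau^*\Omega_1=-\bar\Omega_1$, and $Z$ is made by gluing $Z_0$ to its conjugate by means of $\tau$.

A holomorphic function $f$ on $Q$ has {\it degree} $\le d$ if $\zeta^df$ extends holomorphically to $Z_0$, and is {\it regular} if this holds for some $d$. We shall see that these functions make $Q$ an affine variety, whose associated graded ring is $\cR$. Call an antiholomorphic involution $\tau'$ {\it algebraic} if $\overline{f\circ\tau'}$ is regular whenever $f$ is. Finally, for any function $f$ on $Q$ define a $(1,0)$ vector field $\xi_f$ by $i_{\xi_f}\Omega_1=-\partial f$.

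\begin{thm}\label{main} Let $M$ be a conical symplectic resolution of weight one, with a complete circle-invariant hyperk\"ahler metric satisfying (A) and (B). Then there is a regular function $H$ on $Q$ of degree $\le 2$, with $H\circ\tau=\bar H$, such that
\begin{itemize}
\item the Hamiltonian flow $\varphi_t$ of $H$ is defined for all $t\in\C$;
\item $\tau=\tau'\circ\varphi_1$, where $\tau'$ is an algebraic antiholomorphic involution;
\item the leading term $\zeta^2H|_{\zeta=0}\in\cR_2$ has a complete Hamiltonian flow on $(M,I,\Omega)$.
\end{itemize}
\end{thm}

\begin{ex} For the Gibbons--Hawking metrics with an even number of collinear centres, $Q$ is the surface $xy=\prod(z-a_i)$ and $z$ has degree one. In the ALE case $H=0$. For multi-Taub--NUT, $H$ is a multiple of $z^2$ and $\varphi_1$ has the form $(x,y,z)\mapsto(e^{cz}x,e^{-cz}y,z)$.
\end{ex}

The proof occupies the next four subsections. For $0<|\zeta|\le1$ we write $\ell=\log(1/|\zeta|)$.

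\subsection{The holomorphic bundle}
We first compactify $Q$ by a K\"ahler quotient, as is done for Higgs bundles in \cite{Hau}, and compare $F$ with a form on the compactification. Say that a closed circle-invariant $(1,1)$-form $\beta$ on $Z$ has {\it moment} $m$ if its contraction with the generator of the circle is $-dm$. Then $\cL_{\cV}\beta=dd^cm$. If $f$ is circle-invariant then $dd^cf$ has moment $\cV f$. The pull-back of $F$ has moment $\mu-|X|^2$.

\begin{lem}\label{comp} The quotient $\bar Q=(Z_0\setminus\Lambda)/\C^*$ is a projective orbifold containing $Q$ as an affine open set. Every element of $\cR_d$ extends to a holomorphic function of weight $d$ on $Z_0$. There are a K\"ahler form $\varpi$ on $\bar Q$, a constant $c$ and a circle-invariant function $u$ on $Z_0\setminus\Lambda$ with
\begin{equation}\label{u}
F=\varpi+dd^cu,\qquad \cV u=\mu-|X|^2-c .
\end{equation}
\end{lem}
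\begin{prf} Choose $c>\max_\Lambda\mu$. The form $\Theta=F+dd^c(\mu+L|\zeta|^2)$ restricts to $\omega_1$ on the fibre $\zeta=0$. So for $\delta$ small and then $L$ large it is K\"ahler on the set where $\mu\le c+1$ and $|\zeta|\le\delta$. Its moment is $m=\mu-(1-\kappa)|X|^2+2L|\zeta|^2$, and for large $L$ the inequality $m\le c$ cuts out a compact neighbourhood of $\Lambda$ in the interior of this set. Call its boundary $\Sigma$.

Since $\mu$ is proper, $e^{-t}\cdot z$ approaches $\Lambda$ for every $z\in Z_0$, while the forward orbit is unbounded unless $z\in\Lambda$. As $\cV$ is the $\Theta$-gradient of $m$, each orbit of $\cV$ outside $\Lambda$ crosses $\Sigma$ exactly once. Hence $\bar Q=\Sigma/S^1$ is a compact K\"ahler orbifold, with reduced form $\varpi$. Solve $\cV f=m-c$ with $f=0$ on $\Sigma$. Then $\Theta-dd^cf$ has constant moment and the same restriction to $\Sigma$ as $\Theta$, so it is the pull-back of $\varpi$. Put $u=f-\mu-L|\zeta|^2$.

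Functions of weight $d$ are sections of an orbifold line bundle $\cO(d)$, and $\zeta$ is a section of $\cO(1)$ whose divisor is $Q_\infty=(M\setminus\Lambda)/\C^*$. The group $H^1(Q_\infty,\cO(d))$ is the part of weight $d$ in $H^1(M\setminus\Lambda,\cO)$. Because the singularities are rational, this is the degree $d$ part of the second local cohomology of $\cR$ at the vertex, and it vanishes for $d\ge 0$. Also $H^1(\bar Q,\cO)=0$, since $b_1(\bar Q)\le b_1(Q)=0$. By induction $H^1(\bar Q,\cO(d))=0$ for all $d\ge 0$, and so all sections over $Q_\infty$ extend. As functions they extend across $\Lambda$ by Hartogs' theorem.

It follows that some $\cO(d)$ is free and defines a generically finite map. So $\bar Q$ is Moishezon and K\"ahler, hence projective \cite{Nam}. The K\"ahler form of $Q$ is exact, so $Q$ contains no compact curves. It is therefore finite over an affine variety, and hence affine.
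\end{prf}

Fix $d>0$ with $\cO(d)$ free, take a basis $f_j$ of the functions of degree $\le d$ which includes $1$, and put
$$v=\frac1{2d}\log\sum|f_j|^2\ \ge 0.$$
This is plurisubharmonic, and $v-\ell$ extends to a plurisubharmonic function on $Z_0$. A holomorphic function on $Q$ has degree $\le j$ if and only if it is $O(e^{jv})$. If $T(z)$ is the time for which $e^{-T}\cdot z\in\Sigma$, then $T=v-\ell+O(1)$. By (\ref{distort}),
\begin{equation}\label{rv}
r\lesssim 1+e^{T},\qquad\hbox{and in particular}\quad r\lesssim e^v\ \hbox{ on }Q.
\end{equation}
There is also a function $w$ on $Q$ with
$$dd^cw\ge\varpi,\qquad 0\le w\lesssim 1+v.$$
To see this, take a positively curved line bundle on $\bar Q$, and algebraic sections $s_i$ generating its dual over the affine variety $Q$. Then $dd^c\log\sum|s_i|^2$ dominates the curvature, and $|\log\sum|s_i|^2|\lesssim 1+v$ by the Nullstellensatz. Add a multiple of $1+v$ and rescale.

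The next lemma goes in the opposite direction to (\ref{rv}). It says that regular functions grow at most exponentially with distance.

\begin{lem}\label{growth} On the fibres with $0<|\zeta|\le 1$ we have, uniformly,
$$v\lesssim r+\ell,\qquad |u|\lesssim r^2+\ell,\qquad \Vert\nabla u\Vert_R\lesssim R+\ell/R .$$
\end{lem}
\begin{prf} Along the orbit $e^{-t}\cdot z$ we have $u(z)=\int_0^T(\mu-|X|^2-c)\,dt+O(1)$. If $T\le 0$ this is $O(1+\ell)$. Suppose that $T>0$. For $t\ge 1$ the factor $\kappa$ is bounded below, so the formula for $\cV\mu$ and Lemma \ref{grad} give $\int_0^T|X|^2dt\lesssim 1+\mu$. By (A), $\mu$ decreases at a definite rate for $1\le t\le T-C$, so $\int_0^T\mu\,dt\ge C^{-1}T^2-C$. In either case
$$u\ge C^{-1}\max(T,0)^2-C(r^2+\ell).$$
On each fibre $F$ has trace zero, so by (\ref{u}) $u$ is superharmonic. As $u(o,\zeta)=O(1+\ell)$, the mean value inequality gives $\av_R|u|\lesssim R^2+\ell$. For $|\zeta|=1$ we deduce that $\Vert v\Vert_R\lesssim R$, and so $v\lesssim r$ because $v$ is subharmonic. The maximum principle for $v-\ell$ on twistor lines extends this to $|\zeta|\le 1$. Finally $u$ is controlled by $w$, so the other two estimates follow from (\ref{control}).
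\end{prf}

On the fibres of $Z_0\setminus\Lambda$ define a $(1,0)$-form $\theta$ and a $(1,0)$ vector field $E$ by
\begin{equation}\label{theta}
\theta=i_E\Omega_\zeta=i_{\nabla\mu}\Omega_\zeta+4\zeta\,\partial u .
\end{equation}
Since $\cL_{\nabla\mu}\Omega_\zeta=\Omega_\zeta-2i\zeta F$, we have $d\theta=\Omega_\zeta-2i\zeta\varpi$ on each fibre. Thus $\theta/2i\zeta$ plays the role of the difference between Hitchin's meromorphic connection \cite{H1} and a connection on $\bar Q$.

The form $\theta$ has weight one, so that $E$ is $\C^*$-invariant. For the circle this is clear, and it suffices to check that $\cL_{\cV}\theta=\theta$ for $\zeta$ real. Then $I_\zeta=\kappa I-sK$ with $s=2\zeta/(1+\zeta^2)$. Put $Y=(2A-1)X$. From (\ref{hess}) and (\ref{u}),
$$[\cV,\nabla\mu]=(I_\zeta A-AI_\zeta)X=-sKY,\qquad\nabla(\cV u)=IY .$$
So $\cL_{\cV}\theta-\theta=4\zeta\,\partial(\cV u)-s\,i_{KY}\Omega_\zeta$, and this vanishes because both terms are equal to $2\zeta\,g(IY-i\kappa Y-isJY,\cdot)$.

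The holomorphic generator of the $\C^*$-action is $\zeta\partial_\zeta-(I_\zeta X)^{1,0}$. Comparing it with (\ref{theta}), we see that a function $f$ of weight $d$, not necessarily holomorphic, satisfies
\begin{equation}\label{transport}
|\zeta\partial_\zeta f+Ef-d\cdot f|\lesssim|\zeta|\,(|X|+|\nabla u|)\,|\nabla f|\qquad(|\zeta|\le 1).
\end{equation}
In particular $E$ generates the action on the fibre $\zeta=0$. By invariance and the compactness of $\Sigma$, if $f$ has degree $\le 1$ then
\begin{equation}\label{bounded}
Ev,\qquad Ef-f,\qquad \xi_fv\qquad\hbox{are bounded on }Q.
\end{equation}

\subsection{Functions of quadratic growth}
Let $\cH$ be the space of holomorphic functions on $Q$ which are $O(r^2)$, and $\cH_0$ the subspace of those which are $o(r^2)$. By the gradient estimate it is enough to impose these bounds on the real part. By (\ref{rv}) the elements of $\cH$ have degree $\le 2$, so $\cH$ is finite-dimensional, and the elements of $\cH_0$ have degree $\le 1$. If $k\in\cH$ then $|\xi_k|\lesssim r$. Its flow is therefore complete, changes $r$ by a bounded factor in bounded time, and preserves $\cH$ and $\cH_0$.

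\begin{lem}\label{key} Let $f=O(r^2)$ be a real $\tau$-invariant function on $Q$, and suppose that $\pm dd^cf\le dd^cw_1$ where $0\le w_1\lesssim r$. Then $f=\re k+O(r^{4/3})$ for some $k\in\cH$ with $k\circ\tau=\bar k$.
\end{lem}
\begin{prf} We may take $w_1$ to be $\tau$-invariant. Then $f$ and $w_1$ are $\sigma$-invariant functions on $Z^*$. We construct $k$ from the average $f_0(p)$ of $f(p,\zeta)$ over $|\zeta|=1$, and then show that this average determines $f$ up to the permitted error.

Lemma \ref{harm} applies to $f_0$ and gives $h=f_0+O(r^{4/3})$ with $Dh=0$. By averaging we may take $h$ to be circle-invariant. The hyperholomorphic form $\eta=dd^c_Ih$ pulls back to a $(1,1)$-form on $Z$ with moment $g(\nabla\mu,\nabla h)$. Define on $Z_0$
$$a(z)=h(z)+\int_0^\infty g\big((I_\zeta-I)X,\nabla h\big)(e^{-t}\cdot z)\,dt .$$
By (\ref{distort}) the integral converges locally uniformly, and $a=O(r^2)$ for $|\zeta|\le 1$. The integrand is the moment of the form $\eta-dd^ch$ on $Z$, which vanishes on the fibre $\zeta=0$. So $dd^ca=\eta$ on the open set of points which flow to a fixed component with no negative weights, since there the flow converges smoothly to a projection. The complement is a closed finite union of complex submanifolds of positive codimension, and is removable because $a$ is continuous. Thus $dd^ca=\eta$ on $Z_0$.

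Since $\cV a=g(\nabla\mu,\nabla h)$ is independent of $\zeta$ and $\sigma$ reverses $\cV$, the function $(a+a\circ\sigma)/2$ is $\C^*$-invariant. It is also pluriharmonic, so it equals $\re k$ for some $k\in\cH$ with $k\circ\tau=\bar k$. Its average over $|\zeta|=1$ is $h$, as $a$ is harmonic on twistor lines. Subtracting $\re k$, we may assume that $f_0=O(r^{4/3})$, and we must show that $f=O(r^{4/3})$.

On the twistor line through $p$, (\ref{distort}) gives $|f|\lesssim r^2|\zeta|^2$ and $w_1\lesssim r|\zeta|$ for $|\zeta|\ge 1/4$. Replace $f$ by the harmonic function on $1/4\le|\zeta|\le 4$ with the same boundary values. This is $\sigma$-invariant, and summing (\ref{coeff}) with $t=4\zeta$ shows that its coefficient of $\zeta^j$ is $O(4^{-j}r)$ for $j\ge 3$. Hence on $1/2\le|\zeta|\le 2$
$$f=U+U\circ\sigma+O(r),\qquad U=\alpha_0+\re(\alpha_1\zeta+\alpha_2\zeta^2),$$
with $\alpha_0=O(r^{4/3})$ and $\alpha_1,\alpha_2=O(r^2)$. The $\alpha_j$ are fixed integrals of $f$ over circles, so they and the remainder are controlled on $M$ by functions of linear growth. The remainder is also controlled by $w_1$ on twistor lines. Apply $\cV$, and use (\ref{control}) and its analogue in the plane. Since $\cV f=0$, we find that $\cV U-(\cV U)\circ\sigma$ has root mean square $O(R)$ on $B_R\times\{2/3\le|\zeta|\le 3/2\}$.

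Now $P=(1+|\zeta|^2)\cV U$ is a polynomial in $\zeta,\bar\zeta$ whose coefficients are functions on $M$. Replacing $\cV U$ by $(\cV U)\circ\sigma$ replaces $\zeta^i\bar\zeta^j$ by $(-1)^{i+j}\zeta^{1-j}\bar\zeta^{1-i}$. Comparing coefficients, we see that those of $P-(1+|\zeta|^2)P(0)$ have norm $\Vert\cdot\Vert_R\lesssim R$. But $P(0)=g(\nabla\mu,\nabla\alpha_0)$ has norm $\lesssim R^{4/3}$ by (\ref{control}). Therefore $\Vert\cV U\Vert_R\lesssim R^{4/3}$ on every fibre with $|\zeta|\le 1$.

Put $m(R)=\sup_{B_R}(|\alpha_1|+|\alpha_2|)$ and integrate $\cV U$ along the flow from $|\zeta|=1$ to $|\zeta|=e^{-t}$, where $t\ge 1$. Using (\ref{distort}) and (\ref{control}) we obtain
$$m(R)\le Ce^{-t}m(CtR)+C_tR^{4/3},$$
with $C$ independent of $t$. Fix $t$ so that $Ce^{-t}(Ct)^2<1$. Since $m(R)\lesssim R^2$, iteration gives $m(R)\lesssim R^{4/3}$, as required.
\end{prf}

\subsection{The Hamiltonian}
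On $Q$ the form $\alpha=\re\theta=2i_{\nabla\mu}\omega_2+2du$ is a primitive for $\re\Omega_1$. The other half of the twistor space provides a second primitive
$$-\tau^*\alpha=\alpha+dS,\qquad S=-2(u+u\circ\tau).$$
When the hyperholomorphic bundle exists, $u$ compares its metric with one adapted to the algebraic structure at $\zeta=0$. So $S$ is a multiple of the logarithmic norm of the transition map between the two halves. We have $dd^cS=2(\varpi-\tau^*\varpi)$, which lies between $0$ and $2dd^c(w+w\circ\tau)$. By Lemmas \ref{growth} and \ref{key},
\begin{equation}\label{H}
S=\re H+O(r^{4/3}),\qquad H\in\cH,\quad H\circ\tau=\bar H .
\end{equation}
This is the function in Theorem \ref{main}. It has degree $\le 2$ and a complete flow $\varphi_t$. By (\ref{distort}) $\zeta^2H$ is $O(r^2)$ for $|\zeta|\le 2$, so its restriction to $\zeta=0$ has a complete flow too. For real $t$ we have $\tau\varphi_t\tau=\varphi_{-t}$, so
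$$\tau'=\tau\circ\varphi_{-1}=\varphi_{1/2}\circ\tau\circ\varphi_{-1/2}$$
is an antiholomorphic involution. It remains to show that $\tau'$ is algebraic.

Call a holomorphic function $\nu$ {\it linear} if both $\nu$ and $\overline{\nu\circ\tau'}$ have degree $\le 1$. All elements of $\cH_0$ are linear. We first show that passing from $\tau$ to $\tau'$ removes the quadratic term from (\ref{H}).

\begin{lem}\label{untwist} $-\tau'^*\alpha=\alpha+dS'$, where $S'=\re\nu+O(r^{4/3})$ and $\nu$ is linear.
\end{lem}
\begin{prf} Cartan's formula gives, for real $t$,
$$\varphi_t^*\alpha=\alpha+dc_t,\qquad c_t=\int_0^t\re(EH-H)\circ\varphi_s\,ds .$$
So $S'=c_{-1}+S\circ\varphi_{-1}$. Applying $-\tau^*$ to the first equation we get
\begin{equation}\label{cocycle}
c_{-t}+c_t\circ\tau=S-S\circ\varphi_{-t}+{\rm const.},
\end{equation}
which is $O(r^{4/3})$ by (\ref{H}). Now $dd^cc_t=2(\varpi-\varphi_t^*\varpi)$, and $\Vert c_t\Vert_R\lesssim|t|R^2$ for bounded $t$ by Lemma \ref{growth}. So $c_t=O(r^2)$ by (\ref{control}), and Lemma \ref{key} applies to $c_t+c_t\circ\tau$. Since $c_{2t}=(c_t-c_{-t})\circ\varphi_t$, it follows from (\ref{cocycle}) that
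$$c_t=\re k_t+O(r^{4/3}),\qquad k_t\in\cH .$$

Write $\equiv$ for equality modulo $\cH_0$, and put $[f]=\limsup_{R\to\infty}R^{-2}\Vert f\Vert_R$. Then $k\mapsto[\re k]$ is a norm on the finite-dimensional space $\cH/\cH_0$. In this space $k_{s+t}\equiv k_s+k_t\circ\varphi_s$ and $k_t=O(t)$. Hence for some $\psi\in\cH$
$$k_t\equiv\int_0^t(H+\psi)\circ\varphi_s\,ds ,$$
and by (\ref{cocycle}) we may take $\psi\circ\tau=\bar\psi$.

We show next that $\psi$ has degree $\le 1$. Work on the fibre over $\zeta\in(0,1]$. For small enough $s$, the volume-preserving map $\varphi_s$ takes each $B_R$ into $B_{2R}$. So dividing $c_t-t\re H$ by $t$ and letting $t\rightarrow 0$ gives
$$[\re\psi]\le C\,[EH-2H],$$
with $C$ independent of $\zeta$. Apply (\ref{transport}) to $\zeta^2H$, whose gradient is $O(r)$ and whose $\zeta$-derivative is $O(r^2)$. By Lemma \ref{growth} we obtain $[\re\zeta^2\psi]\lesssim\zeta$. But $\zeta^2\psi$ differs by $O(\zeta r^2)$ from its value $\psi_2\in\cR_2$ at $\zeta=0$. Hence $\psi_2=o(r^2)$, and so $\psi_2=0$ by (\ref{rv}).

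The identity (\ref{cocycle}) holds equally for the flow of $\psi$, and for this flow its left hand side is bounded, by (\ref{bounded}). So the flow of $\psi$ changes $S$ by a bounded function, and (\ref{H}) gives $\{\psi,H\}\equiv 0$. Therefore $\psi\circ\varphi_s\equiv\psi$ and $k_{-1}\equiv-H-\psi$. The function $\nu=k_{-1}+H$ satisfies $S'=\re\nu+O(r^{4/3})$, and it is linear because $\nu\equiv-\psi\equiv\overline{\nu\circ\tau'}$.
\end{prf}

\subsection{Algebraicity}\label{alg}
Put $v'=v\circ\tau'$. We finish the proof of Theorem \ref{main} by showing that $v'\lesssim 1+v$. So far we know only that $v'\lesssim r$ on $Q$. We improve this in stages, by letting $\zeta\rightarrow 0$ along twistor lines.

Let $E'$ be the $(1,0)$ vector field on $Q$ obtained from $\bar E$ by $\tau'$. Then $i_{E'}\Omega_1=-\tau'^*\bar\theta=\theta+2\partial S'$. So for a linear function $\nu$, writing $S_\nu=S'-\re\nu$, we have
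\begin{equation}\label{Eprime}
E'=E-\xi_\nu-2\xi_{S_\nu}.
\end{equation}
By (\ref{bounded}) both $E'v'$ and $\xi_\nu v'$ are bounded. On the fibre over $\zeta$ the invariant vector field $\xi_{S_\nu}$ has length $\lesssim|\zeta||\nabla S_\nu|$. So (\ref{transport}) with $d=0$ gives
\begin{equation}\label{ode}
|\partial_\zeta v'|\lesssim\frac1{|\zeta|}+(|X|+|\nabla u|+|\nabla S_\nu|)\,|\nabla v'| .
\end{equation}
Moreover $0\le dd^cS_\nu\le dd^cw'$, where $w'=2(w+w\circ\tau')\lesssim 1+v+v'$.

Take $\nu$ from Lemma \ref{untwist}. Suppose that $|S_\nu|+w'\lesssim b(|\zeta|)\,r^{4/3}$ for $0<|\zeta|\le 1$. Fix $R$, and on the fibre over $s\in(0,1]$ put
$$\Gamma(s)=\sup_{\rho\ge R}\rho^{-1}\av_\rho v' .$$
This is locally bounded in $s$, and $\Gamma(1)\lesssim 1$. For $\rho\ge R$ we have $\Vert\nabla v'\Vert_\rho\lesssim\Gamma(s)$, since $v'$ is non-negative and subharmonic, and $\Vert\nabla S_\nu\Vert_\rho\lesssim b(s)\rho^{1/3}$ by (\ref{control}). Averaging (\ref{ode}) and using Lemma \ref{growth},
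$$\Gamma(s)\lesssim 1+\frac{\log(1/s)}{R}+\int_s^1\big(1+\log(1/x)+R^{-2/3}b(x)\big)\Gamma(x)\,dx .$$
Gronwall's inequality and the mean value inequality now show that
\begin{equation}\label{gron}
v'\lesssim R\quad\hbox{at every point where}\quad R\ge r+\ell+\Big(\int_{|\zeta|}^1b(x)\,dx\Big)^{3/2}.
\end{equation}

By (\ref{distort}) we may start with $b(x)=x^{-4/3}$. Then (\ref{gron}) gives $v'\lesssim r+|\zeta|^{-1/2}$, and the same bound follows for $w'$. Apply Lemma \ref{had} to $S_\nu$ on each twistor line, with $t=1/\zeta$ and $W=Cr^{4/3}|t|^{1/2}$. It shows that we may take $b(x)=1/x$. A second use of (\ref{gron}) gives
$$v'\lesssim r+\ell^{3/2}.$$

Apply Lemma \ref{had} again, this time with $W=C(10+\log|t|)^{3/2}$. Locally uniformly in $p\in M$,
$$S_\nu(p,\zeta)=\re(a(p)/\zeta)+O(1+\ell^{3/2}).$$
The functions $\epsilon(w'\pm S_\nu)(\cdot,\epsilon\zeta)$ are plurisubharmonic for $I_{\epsilon\zeta}$ and converge to $\pm\re(a/\zeta)$ as $\epsilon\rightarrow 0$. So $a$ is pluriharmonic for $I$. It has weight one for the circle, and there are no holomorphic functions of negative weight, so $a\in\cR_1$. By Lemma \ref{comp} it is the leading term of a function $\nu_1$ of degree $\le 1$, and then $S_\nu-\re\nu_1=O(1+\ell^{3/2})$ locally uniformly.

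Every orbit in $Z^*$ meets $\Sigma$, where $\ell=v+O(1)$. So on $Q$ we have $S_\nu-\re\nu_1=O(1+v^{3/2})$, which is $O(r^{3/2})$ by Lemma \ref{growth}. Hence $\nu_1$ lies in $\cH_0$ and is linear. Replace $\nu$ by $\nu+\nu_1$.

On any fixed ball, (\ref{control}) now bounds the $L^2$ norms of $\nabla u$, $\nabla S_\nu$ and $\nabla v'$ by a multiple of $1+\ell^{3/2}$. The second term in (\ref{ode}) is therefore integrable down to $\zeta=0$, and the average of $v'$ over the ball is $O(1+\ell)$. By the mean value inequality $v'\lesssim 1+\ell$ on $\Sigma$, that is, $v'\lesssim 1+v$. Consequently, if $f$ is regular then $\overline{f\circ\tau'}$ is $O(e^{Cv})$ for some $C$, and so is regular. This proves Theorem \ref{main}. \hfill$\Box$

\begin{ex} A Hamiltonian of degree $\le 1$ has a flow which preserves degrees. So if no non-zero element of $\cR_2$ has a complete flow, then $\tau$ itself is algebraic. For the resolutions of type $E_6,E_7,E_8$, and for their Hilbert schemes of any number of points, $\cR_2=0$. On these manifolds every metric as in Theorem \ref{main} has an algebraic twistor space.
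\end{ex}

\subsection{Coadjoint orbits}
Let $N$ be a flag manifold, $G$ the identity component of its automorphism group, and $M=T^*N$ with the action of scalar multiplication. Then $\cR_1=\lie g$ and $\cR_2=H^0(N,S^2TN)$. The normal weights of $N$ in $Z_0$ are all equal to one, so $Z_0$ is a vector bundle over $N$. The fibres of the projection $\pi:Q\rightarrow N$ are affine spaces, and they are Lagrangian because $\Omega_\zeta$ has weight one. Thus $Q$ is the twisted cotangent bundle with class $[\Omega_1]=2i[\omega_1]$.

As $[\omega_1]$ is a K\"ahler class, the moment map identifies $Q$ with a closed coadjoint orbit of $G$, with Kostant--Kirillov form $\Omega_1/2i$. This is one half of Burns's twistor space \cite{Burns},\cite{H2}, and it depends only on the K\"ahler class. The degree of a function is its degree as a polynomial on the fibres of $\pi$.

\begin{thm}\label{flag} Let $g$ be a metric on $T^*N$ as in Theorem \ref{main}. Then there are a compact real form of $G$, with real coadjoint orbit $Q_{\R}\subset Q$, and a function $H$ of degree $\le 2$, real on $Q_{\R}$ and with complete flow $\varphi_t$, such that
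$$\pi\circ\varphi_{-1/2}:Q_{\R}\rightarrow N$$
is a diffeomorphism taking the Kostant--Kirillov form to $\omega_1|_N$. These data determine $g$ up to isometry. If $H$ has degree $\le 1$, then $g$ is the standard metric, invariant under a compact form of $G$.
\end{thm}
\begin{prf} We first show that $\tau'$ preserves the functions of degree $\le 1$, which form the space $\C\oplus\lie g$. Let $\lie g'$ be the space of functions $f'=\overline{f\circ\tau'}$ with $f$ of degree $\le 1$, modulo constants. It is a semisimple Lie algebra, and by Theorem \ref{main} it is filtered by degree. Take the final $\nu$ of Section \ref{alg}. Since it is linear, $\xi_\nu$ acts on $\lie g'$ as an inner derivation which preserves the filtration.

Suppose that $f'$ has degree exactly $d\ge 1$, with leading term $f_d\in\cR_d$. By (\ref{bounded}), $E'f'=f'+O(1)$. Multiply this by $\zeta^d$, substitute (\ref{Eprime}) and let $\zeta\rightarrow 0$. The vector field $\xi_{S_\nu}$ tends to zero in $L^2_{\rm loc}$, so we obtain $\xi_\nu f_d=(d-1)f_d$. Thus $\xi_\nu$ acts on the $d$th graded piece of $\lie g'$ as $d-1$. Its trace is zero, so only $d=1$ occurs.

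It follows that $\tau'$ normalizes the action of $\lie g$ and defines a real form of it. The fixed point set of $\tau$ is the zero section $N$, so that of $\tau'$ is $Q_{\R}=\varphi_{1/2}(N)$. The real form acts transitively on $Q_{\R}$, because $\lie g$ spans the tangent spaces of $Q$. Moreover $Q_{\R}$ is compact, and it spans $\lie g^*$ because it is totally real of maximal dimension in $Q$. So the adjoint group of the real form is bounded, and the form is compact.

The function $H$ is real on $Q_{\R}$, since $H\circ\tau'=\bar H$. The map $\varphi_{-1/2}$ is symplectic and takes $Q_{\R}$ to $N$, where $\pi$ is the identity and $\Omega_1/2i$ restricts to $\omega_1$. This proves the first assertion.

By the uniqueness theorem of Feix and Kaledin \cite{Feix},\cite{Kal}, $\omega_1|_N$ determines $g$ near $N$. Since $M$ is complete, real analytic and simply connected, it determines $g$ everywhere. If $H$ has degree $\le 1$ then $\varphi_{-1/2}\in G$, so $\omega_1|_N$ is homogeneous and $g$ is the metric obtained from Nahm's equations \cite{Biq}.
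\end{prf}

The form $\Omega_1$ is imaginary on $Q_{\R}$, so $\varphi_t$ is the flow in imaginary time of a real Hamiltonian system on the compact orbit. Such flows were used to deform K\"ahler metrics for short times in \cite{BLU},\cite{MN}. For a general real analytic K\"ahler metric on $N$ the Feix--Kaledin extension exists near the zero section. Theorem \ref{flag} says that it can be complete and satisfy (A) and (B) only if that metric arises in this way from a quadratic Hamiltonian whose complex trajectories have no singularities.

\begin{ex} For $N=\CP^1$ the leading term of $H$ is a binary quartic on $\C^2/\pm1$, the kinetic energy of a top. A simple root gives an invariant line on which the flow blows up in finite time, so there can be none. By reality the roots occur in antipodal pairs, and so a non-zero leading term is a multiple of the square of one component of angular momentum. The asymmetric Euler top is excluded, and the symmetric top is the case which occurs for two-centre Taub--NUT.
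\end{ex}

\begin{rmk} Suppose that $N$ is any simply connected compact K\"ahler manifold, and that $T^*N$ has a complete circle-invariant hyperk\"ahler metric satisfying (A). The K\"ahler quotients at arbitrarily high levels of $\mu$ show that $TN$ is nef (compare \cite{Aba}), so $N$ is Fano by \cite{DPS}. A proof of the Campana--Peternell conjecture has been announced by Jiang and Li \cite{JL}. Granting it, $N$ is a flag manifold, and Theorem \ref{flag} covers every such cotangent bundle which also satisfies (B). We have not used this above.
\end{rmk}

\end{document}
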